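\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{openquestion}{Open question}

\newcommand{\DynFO}{\ensuremath{\mathsf{DynFO}}}
\newcommand{\MSO}{\ensuremath{\mathsf{MSO}}}
\newcommand{\UDyn}[1]{\ensuremath{\mathsf{UDyn}#1}}
\newcommand{\BS}{\mathsf{B}\Sigma_1}
\newcommand{\set}{\mathrm{set}}
\newcommand{\letters}{\operatorname{alph}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\view}{\operatorname{view}}
\newcommand{\Ltri}{L_{\triangle}}

\title{One Existential Quantifier Maintains\\ All Regular Languages in Unary \DynFO}
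\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how many quantifiers a dynamic program, in the sense of Patnaik and Immerman, needs for maintaining regular languages with unary auxiliary relations. Barloy, Tschirbs, Vortmeier and Zeume proved that $\exists^*\forall^*$ update formulas suffice. They asked which regular languages can be maintained by $\exists^*$-formulas, and conjectured that some cannot.

We refute the conjecture: a single existential quantifier suffices for every regular language, which is optimal. We then characterize all languages, regular or not, that can be maintained by $\exists^*$-formulas and unary relations. They are the languages maintained by monadic second-order programs whose updates act letter by letter on a bounded number of intervals. Finally, we show that beyond the regular languages $\exists^*\forall^*$-formulas are strictly more powerful.
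\end{abstract}

\section{Introduction}

The logical resources needed to define a regular language are closely tied to its syntactic monoid. Monadic second-order logic (\MSO) defines exactly the languages with a finite monoid~\cite{Buchi}, and many of its fragments correspond to natural classes of finite monoids (see~\cite{Straubing}).

Dynamic descriptive complexity, introduced by Patnaik and Immerman~\cite{PI}, measures a different cost. A word is edited one position at a time. After each edit, logical formulas must recompute the answer to the membership question, together with any auxiliary relations that the program keeps. First-order update formulas give the class \DynFO, which contains every regular language. The two basic resources of a program are the arity of its auxiliary relations and the quantifiers in its update formulas. With binary relations the regular languages need no quantifiers at all, as shown by Gelade, Marquardt and Schwentick~\cite{GMS}. We study the remaining case:
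\begin{quote}
\emph{Which quantifiers are needed to maintain the regular languages when all auxiliary relations are unary?}
\end{quote}

Write $\UDyn{\mathcal C}$ for the class of languages that can be maintained with unary auxiliary relations and update formulas from $\mathcal C$. Hesse~\cite{Hesse} placed all regular languages in $\UDyn{\mathsf{FO}}$. Barloy, Tschirbs, Vortmeier and Zeume~\cite{BTVZ} improved this to $\UDyn{\Sigma_2}$, that is, to $\exists^*\forall^*$-formulas. They also proved that quantifier-free formulas maintain a regular language precisely when its syntactic monoid is a group, and that positive $\exists^*$-formulas do so precisely when its ordered syntactic monoid lies in $\mathbf J^+\ast\mathbf G$.

For $\Sigma_1$, the class of all $\exists^*$-formulas, they left the question open. They showed that $\UDyn{\Sigma_1}$ contains the languages of $\mathbf J\ast\mathbf G$ as well as $\{a,b\}^*aa\{a,b\}^*$. They conjectured that its regular languages all lie in the class $\Sigma_2\ast\mathbf G$, and in particular that it does not contain the complement of $\{a,b\}^*aa\{a,b\}^*$~\cite[Section~6]{BTVZ}.

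We answer the question and refute the conjecture (see Section~\ref{sec:regular}). Let $\exists^1$ be the class of formulas $\exists z\,\psi$ with $\psi$ quantifier-free.

\begin{theorem}\label{thm:one}
Every regular language is in $\UDyn{\exists^1}$.
\end{theorem}

Neither the quantifier nor negation can be dropped: by the two characterizations of~\cite{BTVZ}, the language $b^*\subseteq\{a,b\}^*$ can be maintained neither by quantifier-free formulas nor by positive $\exists^*$-formulas.

The proof determines the power of existential updates on arbitrary languages (see Section~\ref{sec:all}). Regard the state of a unary program as a colouring of the positions. Call a program with \MSO{} update formulas \emph{piecewise} if each update splits the positions into a bounded number of intervals and, on each interval, replaces colours according to some map from colours to colours. Let $\BS$ be the Boolean closure of $\Sigma_1$.

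\begin{theorem}\label{thm:two}
$\UDyn{\exists^1}=\UDyn{\Sigma_1}=\UDyn{\BS}$, and a language belongs to this class if and only if it is maintained by a piecewise program.
\end{theorem}

The collapse does not extend to the next level (see Section~\ref{sec:separation}).

\begin{theorem}\label{thm:three}
$\UDyn{\Sigma_1}$ is strictly contained in $\UDyn{\Sigma_2}$.
\end{theorem}

Lower bounds for unary auxiliary relations go back to Dong and Su~\cite{DS}, but these hold for all first-order updates and so do not separate fragments. The lack of techniques against $\UDyn{\Sigma_1}$ is pointed out in~\cite{BTVZ}. We prove Theorem~\ref{thm:three} by a cut-and-paste argument in the style of communication complexity~\cite{KN}.

The upper bounds follow the plan of~\cite{Hesse,BTVZ}, which is to keep unary information from which every infix can be evaluated. The new point is that this information may be out of date. Simon's factorization forest theorem gives an annotation from which infixes can be evaluated by Boolean combinations of $\exists^1$-formulas. The Krohn--Rhodes theorem splits this annotation into layers, and we show that each layer can follow the one below it with a lag of one step. The annotation is therefore available with a constant delay. The changes made in the meantime affect only a bounded number of intervals, and can be accounted for in a single step.

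Several ingredients have been used before. Evaluating infixes through factorization forests is a known application of Simon's theorem~\cite{Bojanczyk,Colcombet07}. Krohn--Rhodes decompositions appear in dynamic algorithms for star-free languages~\cite{FMS,SSTVZ}. Working on an outdated input and catching up is reminiscent of the muddling technique of~\cite{DMSVZ}. Precomputing the effect of future changes is used in~\cite{ZS} to maintain first-order queries by $\exists^1$-formulas, with relations of higher arity. From~\cite{BTVZ} we take the ideas of storing a relation in a form that is decoded without quantifiers, of evaluating infixes over a group by cancellation, and of simulating several positions by one.

\section{Preliminaries}

\subsection{Dynamic descriptive complexity}

We use the model of~\cite{BTVZ}. Let $A$ be a finite alphabet and $A_\epsilon=A\cup\{\epsilon\}$. An input has domain $[n]=\{1,\dots,n\}$, the order $\le$, and disjoint unary relations $W_\sigma$ for $\sigma\in A$. A position in none of them is \emph{empty} and carries $\epsilon$. The input represents the word formed by its non-empty positions. Initially all positions are empty. A change $\set_\sigma(y)$, for $\sigma\in A_\epsilon$, writes $\sigma$ at position $y$.

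A \emph{unary dynamic program} has finitely many auxiliary relations of arity at most one. Those of arity zero are called bits, and one of them is the \emph{answer bit} $q$. Each relation has an initialization formula, evaluated on the initial input. It also has an update formula for each $\sigma\in A_\epsilon$, of the form $\varphi(x;y)$ for a unary relation and $\varphi(y)$ for a bit. After $\set_\sigma(y)$, all relations are redefined simultaneously by these formulas, evaluated on the new input and the old auxiliary relations. The program \emph{maintains} $L\subseteq A^*$ if, for every $n$ and at all times, $q$ holds exactly when the represented word is in $L$.

A language is in $\UDyn{\mathcal C}$ if it is maintained by such a program with first-order initialization and update formulas in $\mathcal C$. Quantifier-free formulas count as $\exists^1$-formulas. In an \emph{\MSO{} program}, both the initialization and the update formulas may be \MSO{} formulas.

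\begin{example}
The language $b^*\subseteq\{a,b\}^*$ is in $\UDyn{\exists^1}$, although it is defined by a universal sentence. Keep a relation $R$ with update formula $\exists z\,(z\ne x\wedge W_a(z))$. After $\set_a(y)$ the answer is false. After any other change at $y$ it is $\neg R(y)$. Thus $R$ prepares the answer for every position at which the next change might occur, and its negation comes for free one step later.
\end{example}

\subsection{Monoids and annotations}

For a word $u\in C^n$ we write $u[x]$ for its letter at position $x$. We write $u[x,y]$, $u[x,y)$, $u(x,y]$ and $u(x,y)$ for its factors on the corresponding closed, half-open and open intervals, which may be empty. The set of letters of a word $v$ is $\letters(v)$. A map $f\colon C\to C$ is applied to words letter by letter.

All alphabets are finite, and a \emph{morphism} is always a morphism from some $C^*$ to a finite monoid. When we say that some data \emph{determine} a value, the function that yields the value may depend on the programs and morphisms under discussion, but not on $n$ or on the words.

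A function of a word and some of its positions, with finitely many possible values, is \emph{\MSO-definable} if taking each given value is expressed by an \MSO{} formula. An \emph{annotation} is a length-preserving map $\lambda\colon C^+\to D^+$ such that $(u,x)\mapsto\lambda(u)[x]$ is \MSO-definable. We use B\"uchi's theorem in the following standard form.

\begin{fact}[\cite{Buchi}, see \cite{Straubing}]\label{fact:mso}
For every morphism $\mu$, the value of $\mu$ on a word, or on a factor given by its end points, is \MSO-definable. Conversely, for every \MSO-definable function $\Phi(u,x,y)$ there is a morphism $\mu$ such that $\Phi(u,x,y)$ is determined by $\sgn(x-y)$, the letters $u[x]$ and $u[y]$, and the $\mu$-values of the factors before, between and after the two positions. The analogous statement holds for functions of one position.
\end{fact}

\section{\texorpdfstring{The regular languages of $\UDyn{\Sigma_1}$}{The regular languages of UDynSigma1}}\label{sec:regular}

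We prove Theorem~\ref{thm:one} in a slightly stronger form.

\begin{theorem}[Restatement of Theorem~\ref{thm:one}]\label{thm:one-again}
Every regular language is maintained by a unary dynamic program with $\exists^1$ update formulas. Moreover, the answer bit is updated without quantifiers, and all other auxiliary relations are initially empty.
\end{theorem}

The proof passes through two kinds of programs. The first kind is easy to write.

The \emph{configuration} of a unary program is the word $c\in C^n$, over a suitable alphabet $C$, in which $c[x]$ records the input symbol at $x$, the unary auxiliary relations that contain $x$, and the values of all bits.

\begin{definition}
A set $P\subseteq[n]$ is a \emph{cut set} for a pair $(u,u')$ of words of length $n$ if, for all $x<x'$ with $[x,x']\cap P=\emptyset$,
\[
u[x]=u[x']\quad\text{implies}\quad u'[x]=u'[x'].
\]
An \MSO{} program is \emph{piecewise} if there is a constant $m$ such that every pair of consecutive configurations, in every run, has a cut set of size at most $m$.
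\end{definition}

Equivalently, on each interval that avoids $P$ we have $u'=f(u)$ for some letter map $f$, which may depend on the interval. The set of pairs $(u[z],u'[z])$ occurring in the interval determines such a map. Note that the union of a cut set for $(u,u')$ and a cut set for $(u',u'')$ is a cut set for $(u,u'')$.

The second kind of program is easy to translate into $\exists^1$-formulas.

\begin{definition}
For a word $s\in S^n$ and $x,y\in[n]$, let
\[
\view_s(x,y)=\{(s[z],\ \sgn(z-x),\ \sgn(z-y)) : z\in[n]\}.
\]
A \emph{view program} consists of a finite set $S$ of colours, an initial colouring of $[n]$ that is \MSO-definable in $([n],\le)$, a function $\delta$, and a set $F\subseteq A_\epsilon\times S$. If the current colouring is $s$ and the change $\set_\sigma(y)$ occurs, then the program answers yes if and only if $(\sigma,s[y])\in F$, and each position $x$ receives the new colour $\delta(\sigma,\view_s(x,y))$. The program \emph{maintains} $L$ if each answer correctly reports whether the word after the change is in $L$.
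\end{definition}

A view thus consists of the order of $x$ and $y$, their colours, and the sets of colours before, between and after them. The two main steps are as follows.

\begin{lemma}\label{lem:formulas}
Every language maintained by a view program is maintained by a dynamic program of the form described in Theorem~\ref{thm:one-again}.
\end{lemma}

\begin{lemma}\label{lem:simulation}
Every language maintained by a piecewise program is maintained by a view program.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:one-again}]
A regular language is maintained by the \MSO{} program whose only auxiliary relation is the answer bit: it evaluates an \MSO{} sentence for the language on the current input, ignoring empty positions. This program is piecewise, since $\{y\}$ is a cut set for a change at $y$. Now apply Lemma~\ref{lem:simulation} and then Lemma~\ref{lem:formulas}.
\end{proof}

We prove Lemma~\ref{lem:formulas} in Section~\ref{sec:views} and Lemma~\ref{lem:simulation} in Sections~\ref{sec:infix}--\ref{sec:pipeline}.

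\subsection{Maintaining views with one quantifier}\label{sec:views}

\begin{proof}[Proof of Lemma~\ref{lem:formulas}]
We first make the initial colouring constant, using the fact that empty positions do not affect the represented word.

By Fact~\ref{fact:mso} there is an element $g$ of a finite monoid such that the initial colour of position $x$ in the domain $[N]$ is determined by $g^{x-1}$ and $g^{N-x}$. Choose $b\ge1$ such that $g^b$ is idempotent. For $n\ge1$ and $N=(n+2)b$, divide $[N]$ into blocks $B_0,\dots,B_{n+1}$ of length $b$. The initial colouring of $[N]$ then has the form $\alpha\beta^n\gamma$, where $\alpha,\beta,\gamma\in S^b$ do not depend on $n$.

On the domain $[n]$ we simulate the given program on $[N]$. The colour of $x\in[n]$ is the triple of the colourings of $B_0$, $B_x$ and $B_{n+1}$, so it is initially $(\alpha,\beta,\gamma)$. A change at $y$ is simulated by the same change at the first position $y'$ of $B_y$. The two inputs then represent the same word. For $x'$ in $B_0$, $B_x$ or $B_{n+1}$, the view of $(x',y')$ is determined by the view of $(x,y)$, by which of these three blocks is meant, and by the offset of $x'$ in it. The colour of $y'$ is part of the colour of $y$. So we obtain a view program for the same language in which all positions start with the same colour.

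Let $(S,\delta,F)$ now denote this program. For every $\sigma\in A_\epsilon$ and every $\tau=(a,i,j)\in S\times\{-1,0,1\}^2$ we use a unary relation $R_{\sigma,\tau}$, initially empty. The invariant is that, after $\set_\sigma(y)$ has been applied to the colouring $s$,
\[
R_{\sigma,\tau}=\{x:\tau\in\view_s(x,y)\}\qquad\text{and}\qquad R_{\sigma',\tau}=\emptyset\ \text{ for }\sigma'\ne\sigma .
\]
Views are never empty. Hence the relations containing a position $x$ determine its current colour: if there are none, it is the initial colour, and otherwise they give both arguments of $\delta$. So for each $a\in S$ there is a quantifier-free formula $\mathrm{col}_a(x)$ stating that $x$ has colour $a$.

Under $\set_\sigma(y)$, the relation $R_{\sigma,(a,i,j)}$ is updated by
\[
\exists z\,\bigl(\mathrm{col}_a(z)\wedge\sgn(z-x)=i\wedge\sgn(z-y)=j\bigr),
\]
where the sign conditions are written with $\le$. The relations $R_{\sigma',\tau}$ with $\sigma'\ne\sigma$ are emptied. The answer bit is updated by $\bigvee_{a:(\sigma,a)\in F}\mathrm{col}_a(y)$, and is initially true if and only if the empty word is in the language.
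\end{proof}

From now on, colourings will have several components. A component can \emph{store a word} of length $n$. It can also \emph{store a position} $p$, by giving each $z$ the value $\sgn(z-p)$. Call $x$, $y$ and the stored positions the \emph{anchors}. The following is immediate from the definition of views.

\begin{fact}\label{fact:anchors}
The view of $(x,y)$ determines the relative order of the anchors, the letters of all stored words at each anchor, and, for any two anchors $p<p'$ and any stored words $u_1,\dots,u_k$, the set $\{(u_1[z],\dots,u_k[z]):p<z<p'\}$.
\end{fact}

\subsection{Annotations for evaluating infixes}\label{sec:infix}

We next find an annotation for which the information in Fact~\ref{fact:anchors} suffices to evaluate the factor between two anchors.

A \emph{split} of height $H$ of a word $u\in C^n$ is a map $\ell\colon[n]\to[H]$, and $\ell(z)$ is called the level of $z$. Two positions are \emph{neighbours} if they have the same level and no position between them has a higher level. This is an equivalence relation. The split is \emph{Ramsey} for a morphism $h$ if for every class of neighbours there is an idempotent $e$ with $h(u[z,z'))=e$ for all $z<z'$ in the class. We use Colcombet's formulation of the factorization forest theorem.

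\begin{theorem}[Simon~\cite{Simon}, Colcombet~\cite{Colcombet10}]\label{thm:simon}
For every morphism $h\colon C^*\to M$ there is an $H$ such that every non-empty word has a split of height $H$ that is Ramsey for $h$.
\end{theorem}

\begin{lemma}\label{lem:infix}
For every morphism $h\colon C^*\to M$ there is an annotation $\lambda$ such that, for all words $u$ and positions $x<y$, the value $h(u(x,y))$ is determined by $\lambda(u)[x]$, $\lambda(u)[y]$ and $\letters(\lambda(u)(x,y))$.
\end{lemma}

\begin{proof}
Let $\ell$ be the lexicographically least Ramsey split of $u$ of height $H$. It is \MSO-definable, because a split can be represented by $H$ sets, and both the Ramsey property and lexicographic comparison are \MSO-expressible. The letter $\lambda(u)[z]$ consists of:
\begin{itemize}
\item the level $\ell(z)$, and the parity of the number of positions $z'\le z$ of that level;
\item the idempotent $e(z)$ of the class of $z$;
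\item for each $k\in[H]$, the value $\mathrm{next}_k(z)=h(u(z,z^+))$, where $z^+$ is the first position of level $k$ after $z$;
\item for each $k\in[H]$, the value $\mathrm{prev}_k(z)=h(u[z^-,z))$, where $z^-$ is the last position of level $k$ before $z$.
\end{itemize}
We set $e(z)=1$ if the class of $z$ is a singleton, and we use the value $1$ if $z^+$ or $z^-$ does not exist. All these data are \MSO-definable.

Let $Z=\letters(\lambda(u)(x,y))$. If $Z$ is empty, then $h(u(x,y))=1$. Otherwise $Z$ determines the highest level $k$ in the interval $(x,y)$. Let $z\le z'$ be the first and last positions of level $k$ in this interval. Then
\[
h(u(x,y))=\mathrm{next}_k(x)\cdot h(u[z,z'))\cdot\mathrm{prev}_k(y).
\]
Parities alternate along the positions of level $k$. If only one parity occurs among the letters of level $k$ in $Z$, then $z=z'$ and the middle factor is $1$. If both occur, then $z<z'$. All positions of level $k$ in $(x,y)$ are neighbours, so the middle factor is the idempotent recorded in every letter of level $k$ in $Z$.
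\end{proof}

\subsection{Decomposing annotations into layers}\label{sec:layers}

We do not update the annotation of Lemma~\ref{lem:infix} directly. Instead we decompose it into simpler ones.

\begin{definition}
A morphism $\eta\colon C^*\to N$ is \emph{elementary} if
\begin{enumerate}
\item[(E1)] for every map $f\colon C\to C$, the value $\eta(v)$ determines $\eta(f(v))$, and
\item[(E2)] the values $\eta(u)$ and $\eta(uv)$ and the set $\letters(v)$ determine $\eta(v)$.
\end{enumerate}
The \emph{left layer} of such an $\eta$ is the annotation $g$ with $g(u)[x]=\bigl(u[x],\eta(u[1,x))\bigr)$. The \emph{right layer} of $\eta$ is its mirror image, which reverses the word, applies the left layer, and reverses the result.
\end{definition}

A \emph{cascade} over $C$ is a sequence $\mathcal A_1,\dots,\mathcal A_k$ of deterministic finite automata with state sets $Q_1,\dots,Q_k$, where $\mathcal A_i$ has the input alphabet $C\times Q_1\times\dots\times Q_{i-1}$. At each position of a word over $C$, the automaton $\mathcal A_i$ reads the letter together with the states that $\mathcal A_1,\dots,\mathcal A_{i-1}$ have reached just before this position. In a \emph{permutation automaton}, every letter permutes the states. In a \emph{reset automaton}, every letter acts as the identity or as a constant map.

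\begin{theorem}[Krohn and Rhodes~\cite{KR}, see also~\cite{Esik}]\label{thm:kr}
For every morphism $\mu$ on $C^*$ there is a cascade of permutation automata and reset automata such that $\mu(v)$ is determined by the tuple of states reached on $v$.
\end{theorem}

\begin{lemma}\label{lem:decomposition}
For every annotation $\lambda$ there are layers $g_1,\dots,g_r$, with $r\ge1$, such that the letter $(g_r\circ\dots\circ g_1)(u)[x]$ determines both $u[x]$ and $\lambda(u)[x]$.
\end{lemma}

\begin{proof}
We first show that for every permutation or reset automaton, over any alphabet $D$, there is an elementary morphism $\eta$ such that $\eta(v)$ determines the state reached on $v$.

For a permutation automaton, let $G$ be the symmetric group on its states. Put $\eta(v)=(\gamma(v))_\gamma$, where $\gamma$ ranges over the finitely many morphisms $D^*\to G$. One of these is the transition morphism of the automaton. Condition (E1) holds because $\gamma\circ f$ is again such a morphism. Condition (E2) holds because $\eta(v)=\eta(u)^{-1}\eta(uv)$.

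For a reset automaton, let $\eta(v)$ be the word obtained from $v$ by keeping only the last occurrence of each letter. This is a morphism onto the monoid of repetition-free words, with product $(v,v')\mapsto\eta(vv')$. The state reached on $v$ depends only on the last letter of $v$ that acts as a constant map, if there is one, and this letter can be read from $\eta(v)$. Condition (E1) holds because $\eta(f(v))=\eta(f(\eta(v)))$. Condition (E2) holds because $\eta(v)$ is the suffix of $\eta(uv)$ of length $|\letters(v)|$.

By Fact~\ref{fact:mso} there is a morphism $\mu$ such that $\mu(u[1,x))$, $u[x]$ and $\mu(u(x,n])$ determine $\lambda(u)[x]$. Take a cascade $\mathcal A_1,\dots,\mathcal A_k$ for $\mu$ from Theorem~\ref{thm:kr}. Suppose that, after $i-1$ left layers, the letter at $x$ determines $u[x]$ and the states of $\mathcal A_1,\dots,\mathcal A_{i-1}$ after $u[1,x)$. Then it determines the letter that $\mathcal A_i$ reads at $x$. So $\mathcal A_i$ can be regarded as a permutation or reset automaton over the current alphabet, and one more left layer provides its state after $u[1,x)$.

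After $k$ layers, the letter at $x$ determines $\mu(u[1,x))$. The mirror construction, applied to the morphism into the opposite monoid that sends $v$ to the $\mu$-value of the reversal of $v$, adds right layers that provide $\mu(u(x,n])$. Each layer keeps its input as its first component, so no information is lost.
\end{proof}

A \emph{cut tuple} for $(u,u')$ is a tuple $\bar p=(p_1,\dots,p_m)$ of positions with $p_1=1$ and $p_2=n$ whose entries form a cut set for $(u,u')$. The entries need not be distinct or sorted.

Given a left layer over $C$ and a word $u\in C^n$, we extend $\bar p$ to a tuple $\bar p^{\,+}$ of length $m(1+|C|)$. For every entry $p$ of $\bar p$ and every $a\in C$, we append the first position after $p$ at which $u$ has the letter $a$, or $n$ if there is none. For a right layer we append the last such position before $p$, or $1$ if there is none.

The next lemma says that a layer turns a piecewise change into a piecewise change, and that it can be updated in one step however many pieces there are.

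\begin{lemma}\label{lem:layer}
Fix a layer $g$ over $C$ and a number $m$. Let $\bar p$ be a cut tuple of length $m$ for $(u,u')$, where $u,u'\in C^n$, and let $\bar p^{\,+}$ be its extension with respect to $g$ and $u$.
\begin{enumerate}
\item[(i)] The tuple $\bar p^{\,+}$ is a cut tuple for $(g(u),g(u'))$.
\item[(ii)] In a colouring that stores $g(u)$, $u'$ and $\bar p$, the view of $(x,y)$ determines $g(u')[x]$, as well as $\sgn(x-p^+)$ for every entry $p^+$ of $\bar p^{\,+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, assume that $g$ is the left layer of $\eta$. Let $p<p'$ be positions and let $f\colon C\to C$ satisfy $u'(p,p')=f(u(p,p'))$. We claim that
\begin{equation}\label{eq:gap}
f,\quad g(u)[p],\quad g(u)[p'],\quad\letters(u(p,p'))\qquad\text{determine}\qquad\eta(u'(p,p')).
\end{equation}
Indeed, $g(u)[p]$ determines $\eta(u[1,p])$, and $g(u)[p']$ contains $\eta(u[1,p'))$. So (E2) gives $\eta(u(p,p'))$, and then (E1) gives $\eta(u'(p,p'))$.

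(i) Let $x<x'$ be such that $[x,x']$ contains no entry of $\bar p^{\,+}$ and $g(u)[x]=g(u)[x']$. As $p_1=1$, there is a last entry $p$ of $\bar p$ before $x$. The interval $(p,x']$ avoids $\bar p$, so a single map $f$ takes $u$ to $u'$ on it. In particular $u'[x]=u'[x']$.

We also have $\letters(u(p,x))=\letters(u(p,x'))$. Otherwise the first occurrence of some letter after $p$ would lie in $[x,x')$, and this occurrence is an entry of $\bar p^{\,+}$. Now \eqref{eq:gap} gives $\eta(u'(p,x))=\eta(u'(p,x'))$. Multiplying on the left by $\eta(u'[1,p])$ shows that $g(u')[x]=g(u')[x']$.

(ii) Let $1=z_1<\dots<z_k=x$ list $x$ and the entries of $\bar p$ that precede it. All of these are anchors. For each $i<k$, Fact~\ref{fact:anchors} provides the set of pairs $(u[z],u'[z])$ with $z_i<z<z_{i+1}$. Since this interval avoids $\bar p$, we obtain a map $f$ that takes $u$ to $u'$ on it. The other data in \eqref{eq:gap} are also provided by Fact~\ref{fact:anchors}, so the view determines $\eta(u'(z_i,z_{i+1}))$. It determines the letters $u'[z_i]$ too. Multiplying these values in order gives $\eta(u'[1,x))$, and hence $g(u')[x]$.

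The entries of $\bar p$ are stored. Let $p^+$ be the entry appended for $p$ and $a$. Then $x>p^+$ if and only if $a$ occurs in $u(p,x)$. If it does not occur there, then $x=p^+$ if and only if $x=n$, or $x>p$ and $u[x]=a$. Since $p$ and $n$ are anchors, the view determines whether these conditions hold.
\end{proof}

\subsection{Maintaining the layers with a delay}\label{sec:pipeline}

\begin{proof}[Proof of Lemma~\ref{lem:simulation}]
Fix a piecewise program with configurations over $C$. Choose $m$ such that any two consecutive configurations have a cut tuple of length $m$. Consider a run $c_0,c_1,\dots$, and put $c_t=c_0$ for $t<0$. For every integer $t$, let $\bar p_t$ be the lexicographically least cut tuple of length $m$ for $(c_{t-1},c_t)$. Define the \emph{lookahead} word $d_t$ by
\[
d_t[x]=\{\sigma\in A_\epsilon:\text{the answer bit is true after applying $\set_\sigma(x)$ to $c_t$}\}.
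\]

\medskip\noindent\emph{Choice of the layers.}
Suppose that $\set_\sigma(y)$ leads from $c_t$ to $c_{t+1}$, and consider the values
\begin{equation}\label{eq:new}
c_{t+1}[x],\qquad d_{t+1}[x],\qquad\sgn(x-p)\ \text{ for the entries $p$ of }\bar p_{t+1}.
\end{equation}
For each $\sigma$, they are given by an \MSO-definable function of $(c_t,x,y)$. For the first value this holds by assumption, and for the second by composing two updates. For the third, being the least cut tuple is a first-order property of $c_t$ and $c_{t+1}$.

Apply Fact~\ref{fact:mso} to the tuple of these functions for all $\sigma$. We obtain a morphism $h_0$ on $C^*$ such that \eqref{eq:new} is determined by $\sigma$, $\sgn(x-y)$, $c_t[x]$, $c_t[y]$ and the $h_0$-values of the factors of $c_t$ before, between and after $x$ and $y$. Define the morphism
\[
h(v)=\bigl(h_0(f(v))\bigr)_{f\colon C\to C}.
\]
Let $\lambda$ be the annotation for $h$ from Lemma~\ref{lem:infix}, and let $g_1,\dots,g_r$ be the layers for $\lambda$ from Lemma~\ref{lem:decomposition}. The number $r$ will be the delay. Note that $h$ was chosen before $r$ and does not depend on it.

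Put $u^0_t=c_t$ and $\bar p^{\,0}_t=\bar p_t$. For $1\le i\le r$, put $u^i_t=g_i(u^{i-1}_t)$, and let $\bar p^{\,i}_t$ be the extension of $\bar p^{\,i-1}_t$ with respect to $g_i$ and $u^{i-1}_{t-1}$. By Lemma~\ref{lem:layer}(i) and induction on $i$, the tuple $\bar p^{\,i}_t$ is a cut tuple for $(u^i_{t-1},u^i_t)$. Its length does not depend on $n$ or $t$.

\medskip\noindent\emph{The invariant.}
After $t$ changes, the colouring of the view program stores
\begin{enumerate}
\item[(a)] in \emph{stage} $i$, for $0\le i\le r$, the word $u^i_{t-i}$ and the tuple $\bar p^{\,i}_{t-i}$;
\item[(b)] the tuples $\bar p_t,\bar p_{t-1},\dots,\bar p_{t-r+1}$;
\item[(c)] the word $d_t$.
\end{enumerate}
For $t=0$, all these objects are \MSO-definable from $c_0$, and hence in $([n],\le)$. The answer to a change $\set_\sigma(y)$ is yes if and only if $\sigma\in d_t[y]$, which has the required form. It remains to show that the colour of $x$ at time $t+1$ is determined by $\sigma$ and the view of $(x,y)$ at time $t$.

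\medskip\noindent\emph{Updating stage $i\ge1$.}
Let $u=u^{i-1}_{t-i}$ and $u'=u^{i-1}_{t-i+1}$. At time $t$, stage $i$ stores $g_i(u)$, and stage $i-1$ stores $u'$ and the cut tuple $\bar p^{\,i-1}_{t-i+1}$ for $(u,u')$. By Lemma~\ref{lem:layer}(ii), the view determines the letter of $g_i(u')=u^i_{t+1-i}$ at $x$, and the order of $x$ relative to each entry of $\bar p^{\,i}_{t+1-i}$. This is the content of stage $i$ at time $t+1$.

\medskip\noindent\emph{Updating stage $0$, (b) and (c).}
The older tuples in (b) are copied, so it suffices to determine~\eqref{eq:new}. Stage $0$ stores $c_t$. Stage $r$ stores $u^r_{t-r}$, which gives $c_{t-r}$ and $\lambda(c_{t-r})$ letter by letter. The entries of the tuples in (b) together form a cut set for $(c_{t-r},c_t)$ that contains $1$ and $n$. Let $1=z_1<\dots<z_k=n$ list these entries together with $x$ and $y$.

Fix $j<k$. By Fact~\ref{fact:anchors} and Lemma~\ref{lem:infix}, the view determines $h(c_{t-r}(z_j,z_{j+1}))$. It also determines the set of pairs $(c_{t-r}[z],c_t[z])$ with $z_j<z<z_{j+1}$, and hence a map $f\colon C\to C$ that takes $c_{t-r}$ to $c_t$ on this interval. The component of $h(c_{t-r}(z_j,z_{j+1}))$ indexed by $f$ is $h_0(c_t(z_j,z_{j+1}))$.

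The view also contains the letters $c_t[z_j]$ and the order of the anchors. By multiplying, we obtain the $h_0$-values of the factors of $c_t$ before, between and after $x$ and $y$. By the choice of $h_0$, this determines~\eqref{eq:new}.
\end{proof}

This completes the proof of Theorem~\ref{thm:one}.

\begin{remark}
The program of Lemma~\ref{lem:formulas} never reads the input relations, and it updates its answer bit without quantifiers. Storing the complement of each unary relation instead of the relation itself shows that one universal quantifier also suffices for all regular languages. Storing both removes all negations except those in front of $\le$. Hence all regular languages are also in the positive class $\UDyn{\Sigma_2^+}$ defined in~\cite{BTVZ}.
\end{remark}

\section{\texorpdfstring{The languages of $\UDyn{\Sigma_1}$}{The languages of UDynSigma1}}\label{sec:all}

Lemmas~\ref{lem:formulas} and~\ref{lem:simulation} do not assume that the language is regular. We now show that they capture everything that existential formulas can maintain.

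\begin{theorem}[Restatement of Theorem~\ref{thm:two}]\label{thm:two-again}
For every language $L$, the following are equivalent:
\begin{enumerate}
\item[(1)] $L\in\UDyn{\exists^1}$;
\item[(2)] $L\in\UDyn{\Sigma_1}$;
\item[(3)] $L\in\UDyn{\BS}$;
\item[(4)] $L$ is maintained by a piecewise program;
\item[(5)] $L$ is maintained by a view program.
\end{enumerate}
\end{theorem}

The implications from (1) to (2) to (3) are trivial, and those from (4) to (5) to (1) are Lemmas~\ref{lem:simulation} and~\ref{lem:formulas}. The next lemma closes the cycle.

\begin{lemma}\label{lem:piecewise}
An \MSO{} program is piecewise if all its unary auxiliary relations have $\BS$ update formulas.
\end{lemma}

\begin{proof}
Let these formulas be Boolean combinations of $\Sigma_1$-formulas with at most $k$ quantifiers each. Let $K$ be the number of words of length at most $k$ over the alphabet of configurations. Consider a configuration $c$ and a change $\set_\sigma(y)$. For $x\ne y$, let $\theta(x)$ be the triple of the sets of scattered subwords of length at most $k$ in the factors of $c$ before, between and after $x$ and $y$.

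Whether a $\Sigma_1$-formula with at most $k$ quantifiers has witnesses depends only on $\sigma$, $\sgn(x-y)$, $c[x]$, $c[y]$ and $\theta(x)$. The input symbol at $x$ does not change, and the new bits are the same for all positions. So, for fixed $c$, $\sigma$ and $y$, the new letter at $x$ depends only on $\sgn(x-y)$, $c[x]$ and $\theta(x)$.

As $x$ moves to the right within $[1,y)$ or within $(y,n]$, one set of $\theta(x)$ stays constant, one can only grow, and one can only shrink. Hence $\theta$ changes at most $2K$ times on either side of $y$. Take $y$ together with all $x$ such that $x$ and $x+1$ are on the same side of $y$ and $\theta(x)\ne\theta(x+1)$. This is a cut set of size at most $4K+1$.
\end{proof}

Since $\Sigma_1$ is not closed under composition, it was not known whether $\UDyn{\Sigma_1}$ has the closure properties of a variety~\cite[Section~6]{BTVZ}. It does.

\begin{corollary}
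$\UDyn{\Sigma_1}$ is closed under Boolean operations, inverse morphisms between free monoids, and left and right quotients by letters.
\end{corollary}

\begin{proof}
The class $\UDyn{\BS}$ is clearly closed under Boolean operations. For the other operations, take a piecewise program for $L$ and simulate it on the domain $[bn]$, for a constant $b$. Each position of $[n]$ stores the configuration of a block of $b$ positions.

For an inverse morphism, a change writes the image of the new letter, padded with $\epsilon$, into the corresponding block. For a quotient, take $b=2$ and use one position of each block for the input. The quotient letter is written to the very first or very last position during initialization.

In each case, a change is simulated by at most $b$ changes, and their combined effect is \MSO-definable. The changed position, together with the positions whose blocks meet one of the cut sets of these changes, is a cut set of bounded size. So the simulating program is piecewise.
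\end{proof}

\section{\texorpdfstring{The languages of $\UDyn{\Sigma_2}$}{The languages of UDynSigma2}}\label{sec:separation}

A $\Sigma_2$-formula can shift a set of marks by one position, which is not a piecewise update in general. We turn this into a separation. Let $\Delta_r=r(r+1)/2$ be the $r$-th triangular number, and let
\[
\Ltri=\{w\in\{0,1\}^*: w[\Delta_r]=1\text{ for some $r\ge1$ with }\Delta_r\le|w|\}.
\]

\begin{theorem}[Restatement of Theorem~\ref{thm:three}]
The language $\Ltri$ is in $\UDyn{\Sigma_2}$ but not in $\UDyn{\Sigma_1}$.
\end{theorem}

The two parts are Lemmas~\ref{lem:upper} and~\ref{lem:lower}. The \emph{rank} of a non-empty position is its index in the represented word.

\subsection{\texorpdfstring{Maintaining $\Ltri$ with $\Sigma_2$-formulas}{Maintaining the language with Sigma2-formulas}}

\begin{lemma}\label{lem:upper}
$\Ltri\in\UDyn{\Sigma_2}$.
\end{lemma}

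\begin{proof}
Write the length of the current word as $\Delta_r+s$ with $0\le s\le r$. We keep four unary relations, all initially empty: the set $O$ of non-empty positions, the initial segments $X=[r]$ and $Y=[s]$, and the set $T$ of non-empty positions of triangular rank.

The formula $N(x)=W_0(x)\vee W_1(x)$ refers to the new input and updates $O$. A change at $y$ is an \emph{insertion} if $N(y)\wedge\neg O(y)$ and a \emph{deletion} if $\neg N(y)\wedge O(y)$. Other changes leave $X$, $Y$ and $T$ as they are.

An insertion turns $(r,s)$ into $(r,s+1)$ if $s<r$, and into $(r+1,0)$ otherwise. A deletion turns it into $(r,s-1)$ if $s>0$, and into $(r-1,r-1)$ otherwise. An initial segment $Z$ is extended by the formula $\forall z\,(z<x\to Z(z))$ and shortened by $\exists z\,(x<z\wedge Z(z))$. The tests $X=Y$ and $Y=\emptyset$ are universal. So $X$ and $Y$ have $\BS$ update formulas.

Let $\mathrm{adj}(x,z)$ be the formula $x<z\wedge\forall z'\,\neg(x<z'<z\wedge O(z'))$. After an insertion, the new rank of a non-empty position $x\ge y$ is the old rank of the next position in $O$, if there is one. If there is none, it is the new length, which is triangular exactly when $X=Y$ held before. So $T$ is updated by
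\begin{align*}
N(x)\wedge\bigl[\,(x<y\wedge T(x))&\vee\bigl(x\ge y\wedge\exists z\,(\mathrm{adj}(x,z)\wedge T(z))\bigr)\\
&\vee\bigl(X=Y\wedge\forall z\,(x<z\to\neg N(z))\bigr)\bigr].
\end{align*}
After a deletion, the new rank of a non-empty position $x>y$ is the old rank of the previous position in $O$. So $T$ is updated by
\[
N(x)\wedge\bigl[\,(x<y\wedge T(x))\vee\bigl(x>y\wedge\exists z\,(\mathrm{adj}(z,x)\wedge T(z))\bigr)\bigr].
\]
If $\varphi^T(x;y)$ is the resulting update formula for $T$, the answer bit is updated by $\exists x\,(W_1(x)\wedge\varphi^T(x;y))$. Up to equivalence, $\Sigma_2$ contains $\BS$ and is closed under $\wedge$, $\vee$ and $\exists$. Hence all these formulas are in $\Sigma_2$.
\end{proof}

The relations $O$, $X$ and $Y$ alone suffice for an \MSO{} program that maintains whether the length of the word is triangular. By Lemma~\ref{lem:piecewise} and Theorem~\ref{thm:two-again}, the class $\UDyn{\Sigma_1}$ therefore contains non-regular languages.

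\subsection{\texorpdfstring{Lower bound for $\Sigma_1$-formulas}{Lower bound for Sigma1-formulas}}

By Theorem~\ref{thm:two-again} it suffices to consider view programs. We show that, if the domain is divided into any number of intervals, these exchange only a constant amount of information per change.

Fix a view program, a domain $[n]$, a starting colouring, and a partition of $[n]$ into intervals, called \emph{blocks}. A \emph{schedule} of length $\ell$ is a sequence $(\sigma_1,I_1),\dots,(\sigma_\ell,I_\ell)$, where $\sigma_t\in A_\epsilon$ and $I_t$ is a block. An \emph{instance} of the schedule is a sequence of changes $\set_{\sigma_1}(y_1),\dots,\set_{\sigma_\ell}(y_\ell)$ with $y_t\in I_t$. A \emph{hybrid} of two instances is formed by choosing one of them as the \emph{parent} of each block, and taking each $y_t$ from the parent of $I_t$.

\begin{lemma}[Hybrid lemma]\label{lem:hybrid}
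There is a constant $K$, depending only on the view program, such that the instances of any schedule of length $\ell$ can be partitioned into at most $K^\ell$ classes with the following properties. All instances in a class produce the same sequence of answers, and each class is closed under taking hybrids.
\end{lemma}

\begin{proof}
Consider one step, in which $\set_\sigma(y)$ with $y$ in the block $I$ is applied to a colouring $s\in S^n$. The pair $(\sigma,I)$ is fixed by the schedule. The \emph{local data} of the step are $s[y]$ and the two sets of colours in $I$ to the left and to the right of $y$. The \emph{outline} of the step consists of the local data and the set of colours of each block before the step.

Call a block \emph{active} if it is $I$, or if it contains the first or last occurrence of some colour in $s[1,y)$ or in $s(y,n]$. There are at most $4|S|+1$ active blocks, and the outline determines which they are. We make two observations.
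\begin{enumerate}
\item[(O1)] The new colouring of a block $B$ is a function of the outline, the old colouring of $B$ and, if $B=I$, the position $y$. Indeed, these data give $\view_s(x,y)$ for every $x\in B$.
\item[(O2)] If $B$ is not active, then its new set of colours is a function of the outline alone. Suppose that $B$ lies to the left of $I$; the other case is symmetric. Every colour of $B$ occurs both to the left of $B$ and strictly between $B$ and $y$. So for $x\in B$, the set $\letters(s[1,x))$ is the set of colours to the left of $B$, and $\letters(s(x,y))$ is the set of colours strictly between $B$ and $y$. Thus the outline and $s[x]$ give $\view_s(x,y)$, and the outline lists the colours $s[x]$ that occur in $B$.
\end{enumerate}

The \emph{record} of the step consists of its local data and the list, from left to right, of the new colour sets of the active blocks. The number of possible records is bounded by a constant $K$ that depends only on $|S|$. We put two instances in the same class if they have the same sequence of records. They then produce the same answers, since each record contains $s[y]$.

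Two instances in the same class have the same outline at every step. This follows by induction. The colour sets of the blocks agree at the start. If they agree before a step, then the outlines agree, so the same blocks are active. The colour sets then agree after the step, by the record for the active blocks and by (O2) for the others.

Now take a hybrid of two instances in the same class. We claim that, at all times, each block has the same colouring in the hybrid as in its parent. This holds at the start. Suppose that it holds before step $t$. The block $I_t$ has the same colouring and the same changed position as in its parent, so the step has the same outline in all three instances. By (O1), the claim holds after the step. It follows that the hybrid has the same records as its parents.
\end{proof}

\begin{lemma}\label{lem:lower}
$\Ltri\notin\UDyn{\Sigma_1}$.
\end{lemma}

\begin{proof}
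Suppose that a view program maintains $\Ltri$, and let $K$ be its constant from Lemma~\ref{lem:hybrid}. Choose $k$ with $k!>K^{2k}$, and let $n=k+\Delta_{2k}$. Start from a colouring reached by a sequence of changes that leaves the first $k$ positions empty and writes $0$ everywhere else. Use the blocks
\[
B_0=[1,\ k+\Delta_k]\qquad\text{and}\qquad B_j=(k+\Delta_{k+j-1},\ k+\Delta_{k+j}]\quad\text{for }j\in[k].
\]
The block $B_j$ has length $k+j$ for $j\in[k]$. The schedule is $(1,B_1),\dots,(1,B_k)$, followed by $k$ copies of $(0,B_0)$.

Each map $\pi\colon[k]\to[k]$ defines an instance. In step $j\in[k]$ it writes $1$ at position $k+\Delta_{k+j}-\pi(j)\in B_j$. In step $k+i$, for $i\in[k]$, it writes $0$ at the empty position $i$.

After step $k+i$, the letters $1$ have the ranks $\Delta_{k+j}+i-\pi(j)$ for $j\in[k]$. We have $|i-\pi(j)|<k$, and every other triangular number is at distance more than $k$ from $\Delta_{k+j}$. So the answer after step $k+i$ is yes if and only if $i$ is in the image of $\pi$.

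Since $k!>K^{2k}$, two different permutations $\pi$ and $\pi'$ define instances in the same class. Choose $j$ with $\pi(j)\ne\pi'(j)$. Let $\pi''$ agree with $\pi$, except that $\pi''(j)=\pi'(j)$. The instance of $\pi''$ is a hybrid of the instances of $\pi$ and $\pi'$, so it produces the same answers as that of $\pi$. But $\pi(j)$ is in the image of $\pi$ and not in the image of $\pi''$, a contradiction.
\end{proof}

\section{Conclusion}

With unary auxiliary relations, one existential quantifier maintains every regular language, and by~\cite{BTVZ} both the quantifier and negation are needed. For arbitrary languages we obtained
\[
\mathsf{REG}\ \subsetneq\ \UDyn{\exists^1}=\UDyn{\Sigma_1}=\UDyn{\BS}\ \subsetneq\ \UDyn{\Sigma_2},
\]
where $\mathsf{REG}$ is the class of regular languages. Both our simulation and our lower bound rely on updates being piecewise, so neither applies above $\BS$.

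\begin{openquestion}
Is $\UDyn{\Sigma_2}$ strictly contained in $\UDyn{\mathsf{FO}}$ on words?
\end{openquestion}

Our programs are large. Each layer enlarges the alphabet at least exponentially, so the proof bounds the number of auxiliary relations only by a tower of exponentials whose height depends on the language.

\begin{openquestion}
Can every regular language be maintained by $\exists^1$-formulas with a number of unary relations that is polynomial in the size of its syntactic monoid?
\end{openquestion}

\end{document}
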